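\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nm}{N_{\max}}

\title{A Pollaczek--Khinchine formula for multiserver jobs,\\
uniformly up to the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first-come-first-served queue with $k$ servers and Poisson
arrivals in which a job holds a random number $N$ of servers for a random
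time $S$. A blocked job at the head of the line leaves servers idle, so the
largest stable arrival rate $\lambda_*$ has no closed form in general.
Earlier results on delay either keep $k$ fixed, or treat special needs, or
require exponential durations and a spare capacity larger than the largest
need. The delay in a large system operating close to $\lambda_*$ has
remained open.

We prove that the stationary waiting time is approximately exponential with
mean $\lambda\E[(NS)^2]/(2k^2(1-\lambda/\lambda_*))$. The error is bounded in
Wasserstein distance, non-asymptotically and for every $\lambda<\lambda_*$.
The law of $N$ is arbitrary subject to $N\le ck/\log^8k$. Durations are
light-tailed with a density component, and may depend on $N$. Under an
aperiodicity condition we also show that $\E[N(N-1)]/(2\E[N])$ servers are
wasted at saturation, to leading order, whatever the duration laws. The proof
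compares the queue with its saturated version, and uses monotonicity to show
that the wasted capacity has too little memory to affect delay except through
its mean.

\medskip\noindent\emph{Keywords:} multiserver jobs, many-server queues, heavy
traffic, saturated system, stochastic comparison, Stein's method.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Multiserver jobs and head-of-line blocking.}
A job in a computing cluster typically requests several processors and holds
all of them until it finishes. In the \emph{multiserver-job queue} there are
$k$ servers, each job has a \emph{need} $N\le\Nm$ and a \emph{duration} $S$,
and jobs start in their order of arrival (FCFS). When the first waiting job
does not fit, every later job waits too, although some servers are idle. The
capacity lost in this way depends on the whole configuration of jobs in
service. Exact solutions for the delay are confined to two servers \cite{BG}.
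Determining the stability region and the delay are the basic open problems for
the model; see Harchol-Balter \cite{HB} and Wang, Xie and Harchol-Balter
\cite{WXH}. The latter ask specifically about more than two job classes, about
non-asymptotic results for delay, and about non-exponential durations.

\subsection{The stability threshold.}
The stability threshold $\lambda_*$ is the throughput of the \emph{saturated}
system, in which the queue never empties. Baccelli, Olliaro, Ajmone Marsan and
Marin \cite{BOAM} proved this in general by showing that the model is monotone
and applying the saturation rule of \cite{BF95}. They compute $\lambda_*$
numerically. Formulas are known when all durations share one exponential law
\cite{RM}, and for two exponential classes \cite{GHS}. In general, the number
$k-\lambda_*\E[NS]$ of servers wasted at saturation lies between $0$ and $\Nm$.

\subsection{Delay with a fixed number of servers.}
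Let $\rho=\lambda/\lambda_*$, where $\lambda$ is the arrival rate. For fixed
$k$ and phase-type durations, Grosof, Hong, Harchol-Balter and Scheller-Wolf
\cite{RESET} found the mean response time up to an error that stays bounded as
$\rho\uparrow1$. The coefficient of $1/(1-\rho)$ is given by a Poisson equation
on the state space of the saturated system, and the error is not uniform in
$k$. Grosof and Ayhan \cite{GA} began the study of this coefficient as
$k\to\infty$. They treated exponential durations with every need equal to $1$
or $k$.

\subsection{Delay with many servers, and the open regime.}
Let $\Delta=k-\lambda\E[NS]$ be the spare capacity, and let
$\sigma^2=\lambda\E[(NS)^2]/2$. Following \cite{WXH}, Hong and Wang \cite{HW}
let the number of servers, the needs and the load grow together. They assumed
finitely many exponential classes, $\Delta=o(\sigma/\log k)$, and
$\limsup\Nm/\Delta<1$. They proved that the stationary waiting time $W$
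satisfies
\begin{equation}\label{HWbound}
 (1-o(1))\frac{\sigma^2}{k(\Delta+\Nm)}\le\E[W]\le
 (1+o(1))\frac{\sigma^2}{k(\Delta-\Nm)} .
\end{equation}
The two sides differ when $\Delta$ is of order $\Nm$. The range
$\Delta\le\Nm$, which contains the stability threshold, is not covered. In that
range a worst-case bound on the waste cannot even establish stability, and one
has to understand how the waste is correlated with the backlog.

\subsection{Comparison with saturated systems.}
For $N\equiv1$, Gamarnik and Goldberg \cite{GG} bounded the queue by a system
whose servers never idle. This led to bounds of order $1/(1-\rho)$ on the queue
length that are uniform in $k$ \cite{LG,Hong}. Those arguments rely on the
saturated servers being independent renewal processes, and multiserver jobs
destroy that independence. We use instead a relative value function of the
saturated system, as in \cite{RESET}. We do not solve for it. We estimate it
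uniformly in $k$ by comparing sample paths.

\subsection{Overview of contribution.}
We determine the leading-order law of $W$ throughout the range left open by
\eqref{HWbound}, provided that $\Nm=o(k/\log^8k)$. The queue behaves like a
single server with job sizes $NS$ and speed $\lambda_*\E[NS]$. The error bound
holds for each $k$ and at every stable load. It does not depend on the number
of distinct needs, and it allows non-exponential durations. We also identify
the speed, up to $o(\Nm)$ servers, under an aperiodicity condition.

\subsection{Outline of the paper.}
Section~\ref{MainSec} states and discusses the results. Section~\ref{ProfSec}
sets up the dynamics. Section~\ref{RegSec} shows that the stationary state is
close to a fixed shape, and Section~\ref{WasteSec} deduces that waste and
backlog are nearly uncorrelated. Sections~\ref{PKSec} and~\ref{ThrSec} prove
the two theorems, and Section~\ref{ConcSec} concludes. Statements marked with
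an asterisk are proved in the appendix, Section~\ref{AppSec}.

\section{Main results.}\label{MainSec}

\subsection{Model, notation, and assumptions.}
There are $k\ge3$ servers. Jobs arrive at the points $T_i$ of a Poisson process
of rate $\lambda$. Their marks $(N_i,S_i)\in\{1,\dots,k\}\times(0,\infty)$ are
i.i.d.\ copies of $(N,S)$, independent of the arrivals. Job $i$ reaches the
head of the line at time $H_i=\max(T_i,B_{i-1})$. It starts at the first time
$B_i\ge H_i$ at which $N_i$ servers are free, and holds them during
$[B_i,B_i+S_i)$. Its waiting time is $W_i=B_i-T_i$, and $W$ has the stationary
law of $W_i$.

We measure needs as fractions of the system. Let $\Nm$ be the largest possible
value of $N$, and put
\[
 L=\frac Nk,\qquad \ell=\frac{\Nm}{k},\qquad
 v=\frac{\E[L^2]}{\E[L]},\qquad m=\E[LS].
\]
Thus $1/k\le\E[L]\le v\le\ell$. Let $Z_n^{\rm sat}$ be the time needed to
finish $n$ jobs that all arrive at time $0$ to an empty system. Define
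\[
 \frac1{\lambda_*}=\lim_{n\to\infty}\frac{\E[Z_n^{\rm sat}]}n,\qquad
 \rho=\frac{\lambda}{\lambda_*},\qquad \omega=1-\lambda_*m .
\]
So $k\omega$ is the mean number of servers wasted at saturation.

\begin{assumption}\label{A1}
There are a constant $K\ge1$ and a probability measure $F_0$ on $(0,\infty)$
with $\int e^{t/K}F_0(dt)\le K$ such that, for every possible value $l$ of $L$,
\begin{enumerate}
\item[(a)] $\PP(S\in\cdot\mid L=l)\le KF_0(\cdot)$;
\item[(b)] $\PP(S\in dt\mid L=l)\ge K^{-1}dt$ on some interval $J(l)$ of length
$1/K$.
\end{enumerate}
\end{assumption}

For example, fix finitely many duration laws, each with an exponential moment
and a density component that is bounded below on some interval. Phase-type,
gamma and uniform laws qualify. Let each job choose one of these laws with
probabilities that depend arbitrarily on its need. Then Assumption~\ref{A1}
holds with $K$ and $F_0$ independent of $k$ and of the law of $N$. This
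includes the models of \cite{WXH,HW}.

\subsection{Statement of results.}
Let $\mathcal E$ be exponential with mean $1$. Let $d_W$ be the Wasserstein
distance, that is, the largest difference of expectations over $1$-Lipschitz
test functions. Put
\[
 \beta=\frac{\lambda\E[(NS)^2]}{2k^2(1-\rho)},\qquad
 \varepsilon=(\sqrt v+\ell)\log^4k\ \le\ 2\sqrt{\Nm/k}\,\log^4k .
\]

\begin{theorem}\label{main1}
Under Assumption~\ref{A1} there are $c,C>0$, depending only on $K$, such that
if $\varepsilon\le c$, then for every $\lambda<\lambda_*$,
\[
 \big|\E[W]-\beta\big|\ \le\ d_W(W,\beta\mathcal E)\ \le\
 C\big(\sqrt{\varepsilon}\,\beta+\varepsilon\big).
\]
\end{theorem}

The only non-explicit ingredient of $\beta$ is $\lambda_*$, which the next
theorem locates. Let $\pi_k(dz)=\E[L;\,L/\ell\in dz]/\E[L]$ be the size-biased
law of $N/\Nm$.

\begin{theorem}\label{main2}
Consider a sequence of systems with $k\to\infty$ and $\varepsilon\to0$ that
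satisfy Assumption~\ref{A1} with fixed $K$ and $F_0$. Suppose that either
\begin{enumerate}
\item[(a)] $N$ has a fixed law whose support has greatest common divisor $1$; or
\item[(b)] $\pi_k$ converges weakly to a law $\pi$ on $[0,1]$ that is not
concentrated on $\{a,2a,3a,\dots\}$ for any $a>0$.
\end{enumerate}
Then
\[
 k-\lambda_*\E[NS]=\frac{\E[N(N-1)]}{2\E[N]}+o(\Nm).
\]
\end{theorem}

The lattice restriction in (b) is met whenever $\pi(\{0\})>0$, that is,
whenever jobs much smaller than the largest carry a positive share of the load.

\begin{corollary}\label{cor1}
If $K$ is fixed, $\varepsilon\to0$ and $0<1-\rho=o(v/\varepsilon)$, then
$W/\beta\Rightarrow\mathcal E$ and $\E[W]\sim\beta$. In particular, take a
sequence as in Theorem~\ref{main2} with $\liminf v/\ell>0$, and put
$b=\E[N(N-1)]/(2\E[N])$. If $\liminf(\Delta-b)/\Nm>0$ and
$\Delta=o(\sqrt{k\Nm}/\log^4k)$, then the systems are eventually stable and
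\[
 \E[W]\sim\frac{\sigma^2}{k(\Delta-b)} .
\]
\end{corollary}

\begin{proof}
We have $v/\varepsilon\to0$, so $\rho\to1$ and $\beta$ is of order
$v/(1-\rho)$. Hence $\varepsilon=o(\beta)$, and Theorem~\ref{main1} gives the
first claim. For the second, use Theorem~\ref{main2}, the identity
$k(1-\rho)=(\Delta-k\omega)/(1-\omega)$, and the fact that $v/\varepsilon$ is
of order $\sqrt\ell/\log^4k$.
\end{proof}

\subsection{Discussion.}

\subsubsection{Regimes covered.}
Corollary~\ref{cor1} closes the gap between the two sides of \eqref{HWbound},
and it continues below $\Delta=\Nm$. Theorem~\ref{main1} puts no lower bound on
$1-\rho$. It therefore also covers the order of limits in \cite{GA}, in which
$\rho\uparrow1$ first. For needs $o(k/\log^8k)$, the implicit heavy-traffic
coefficient of $\E[W]$ in \cite{RESET} is asymptotic to
$\E[(NS)^2]/(2k\E[NS])$.

\subsubsection{Limits of the formulas.}
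An additive error of order $\sqrt v$ cannot be avoided, as the $M/M/k$ queue
with $1-\rho$ of order $k^{-1/2}$ shows. We have not optimized the logarithms,
and for exponential durations \eqref{HWbound} comes a factor $\log^3k$ closer
to this Halfin--Whitt scale than Corollary~\ref{cor1} does. Some restriction on
$\Nm$ is necessary. If $N\in\{1,k\}$ and $\PP(N=k)=k^{-\alpha}$ with
$1<\alpha<2$, then the heavy-traffic mean found in \cite{GA} exceeds $\beta$ by
a factor of order $\log^2k$. Theorem~\ref{main2} needs aperiodicity, since for
$N\equiv2$ the waste is $0$ or $1$ according to the parity of $k$.

\subsubsection{Overview of the proof.}
The incoming work has variance of order $v$ per unit time, and the waste
typically has mean of order $v$ per unit time. If the waste rate stayed
correlated over times of order $1/v$, it would contribute as much variance as
the work and would change the constant in $\beta$. We exclude this without
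estimating any mixing time. Two typical states, fed the same jobs, become
ordered after a small shift in time. By monotonicity they stay ordered forever,
so their expected future wastes differ by little more than that shift.

\section{Profiles and the saturated system.}\label{ProfSec}
From now on $c,C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on
$K$, and $\varepsilon$ is small enough in terms of $K$. As
$\varepsilon\ge k^{-1/2}$, this makes $k$ large. Assumption~\ref{A1} gives
\begin{equation}\label{tails}
 \PP(S>t\mid L)\le K^2e^{-t/K},\qquad \PP(S>c\mid L)\ge c,\qquad
 J(l)\subset[0,C].
\end{equation}

\subsection{The dynamics.}
A \emph{profile} is a nonincreasing right-continuous function
$r:\mathbb R\to\{0,\frac1k,\dots,1\}$ that equals $1$ near $-\infty$ and $0$
near $+\infty$. The value $r(t)$ is the fraction of servers unavailable to the
next job at time $t$. Let $e_z=\one_{(-\infty,z)}$, and define the \emph{area}
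$A(r)=\int(r-e_0)\,dt$. Job $i$ acts on profiles by
\[
 (\Theta_ir)(t)=\begin{cases}1,&t<b,\\ r(t)+L_i\one\{t<b+S_i\},&t\ge b,\end{cases}
 \qquad b=\min\{t:r(t)\le1-L_i\}.
\]
The map $\Theta_i$ commutes with time shifts. It is also monotone: if $r\le r'$
then $b\le b'$, and hence $\Theta_ir\le\Theta_ir'$. This is the monotonicity
found in \cite{BOAM}.

The saturated system iterates the maps $\Theta_i$. The queue itself obeys
\[
 r_i^-=r_{i-1}\vee e_{T_i},\qquad r_i=\Theta_ir_i^-,
\]
with $b=B_i$ at step $i$. Thus $r_{i-1}\le r_i^-\le r_i$, and
$r_i(t)=\sum_{j\le i}L_j\one\{B_j+S_j>t\}$ for $t\ge B_i$. With
$D_i=\max_{j\le i}(B_j+S_j)-B_i$ we have
\begin{equation}\label{sandwich}
 e_{B_i}\le r_i\le e_{B_i+D_i},\qquad
 e_{H_i}\le r_i^-\le e_{H_i+D_{i-1}},\qquad B_i-H_i\le D_{i-1}.
\end{equation}
Let $I(t)$ be the fraction of servers idle at time $t$. The \emph{waste} of job
$i$ is $w_i=\int_{H_i}^{B_i}I(t)\,dt$. It satisfies
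\begin{equation}\label{area}
 A(r_i)=A(r_i^-)+L_iS_i+w_i,\qquad 0\le w_i\le L_i(B_i-H_i).
\end{equation}
The mean waste per job at saturation is $\bar w=1/\lambda_*-m=\omega/\lambda_*$.

\begin{lemma}[*]\label{basic}
\begin{enumerate}
\item[(a)] For any arrival times, $\E[e^{D_i/K}]\le Ck$.
\item[(b)] The limit defining $\lambda_*$ exists, and $0\le\omega\le\ell$.
\item[(c)] For $\lambda<\lambda_*$, starting empty in the remote past defines a
stationary queue. Its waiting time has all moments and is stochastically
increasing in $\lambda$.
\item[(d)] The stationary probability that no job is waiting tends to $0$ as
$\lambda\uparrow\lambda_*$.
\end{enumerate}
\end{lemma}

Statements about a given job refer to the job-stationary (Palm) version of the
queue. Statements about a given time refer to the time-stationary version. In
both, $\F_i$ is generated by all the arrival times and by the marks of the jobs
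$j\le i$. Then $H_i$ and $r_i^-$ are $\F_{i-1}$-measurable, and $B_i$ is
determined by $\F_{i-1}$ and $L_i$.

\subsection{The relative value function.}

\begin{lemma}\label{hlemma}
There is a nondecreasing function $h$ on profiles with $h(e_0)=0$,
$h(r(\cdot-z))=h(r)+z$, and $\E[h(\Theta_1r)]=h(r)+1/\lambda_*$ for every $r$.
\end{lemma}

\begin{proof}
Let $a_j(r)=\E[A(\Theta_j\cdots\Theta_1r)]$ and
$h_q(r)=q^{-1}\sum_{j=0}^{q-1}(a_j(r)-a_j(e_0))$. These functions are
nondecreasing, and they increase by $z$ under a shift by $z$. Identify $r$ with
the vector of the $k$ times $\min\{t:r(t)\le1-j/k\}$, $1\le j\le k$. The
functions are then $1$-Lipschitz in the maximum norm, so a subsequence of
$(h_q)$ converges pointwise to some $h$. Next,
\[
 \E[h_q(\Theta_1r)]-h_q(r)=\frac{a_q(r)-a_0(r)}q\longrightarrow\frac1{\lambda_*},
\]
because $a_q(r)-\E[Z_q^{\rm sat}]$ is bounded in $q$, by \eqref{sandwich} and
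Lemma~\ref{basic}(a). The distance from $r$ to $\Theta_1r$ is integrable, so
dominated convergence finishes the proof.
\end{proof}

\section{Regularity of the stationary profile.}\label{RegSec}
Put
\[
 \Lambda=\log k,\qquad \eta=\sqrt v+\ell,\qquad
 \delta=1-\lambda m=\omega+(1-\omega)(1-\rho).
\]
Thus $\varepsilon=\eta\Lambda^4$, and $\delta=\E[I(0)]$ by Little's law. Until
Section~\ref{LightSec} we assume that
\begin{equation}\label{heavy}
 \lambda<\lambda_*\quad\text{and}\quad\delta\le2\eta .
\end{equation}
This holds for all $\lambda$ close enough to $\lambda_*$. It implies that
$\lambda\E[L]\asymp1$, $1\le\lambda\le Ck$ and $\beta\asymp v/(1-\rho)$.

Let $F(dt)=\E[L;\,S\in dt]/\E[L]$ be the need-weighted duration law. Its mean is
$s=m/\E[L]\asymp1$. The typical shape of a profile will be
\[
 \varphi(t)=\frac1s\int_t^\infty F((y,\infty))\,dy .
\]
This function is $C$-Lipschitz on $\mathbb R$, decays exponentially, and has
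$\varphi(0)=1$. Put $z_0=\int_0^\infty\varphi=O(1)$.

Call an event \emph{rare} if its probability is $O(k^{-40})$. Fix
$R=C_0\Lambda$, with $C_0$ so large that $\{D_i>R-1\}$ is rare and
$\varphi(R)+\int_R^\infty\varphi\le1/k$. Let $n=\lceil2R/m\rceil=O(k\Lambda)$.
Let $\kappa=C_1\eta\Lambda^2$. The constants $C_1,C_2$ are chosen in the proof
of Proposition~\ref{goodprop}.

\begin{definition}
A profile $r$ is \emph{regular at $z$} if $e_z\le r\le e_{z+R}$ and
$|r(z+t)-\varphi(t)|\le\kappa$ for all $t\ge0$. Job $i$ is \emph{good} if
\begin{enumerate}
\item[(i)] $r_{i-1}$ and $r_i$ are regular at $B_{i-1}$, and
$B_i-B_{i-1}\le\kappa$;
\item[(ii)] $B_i-H_i\le C_2(L_i+v\Lambda)$.
\end{enumerate}
\end{definition}

If (i) holds, then every profile between $r_{i-1}$ and $r_i$ is regular at
$B_{i-1}$. In particular $r_i^-$ is. The main result of this section is the
following.

\begin{proposition}\label{goodprop}
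For suitable $C_1$ and $C_2$, the event that job $0$ is not good is rare.
\end{proposition}

\subsection{Two preliminary estimates.}

\begin{lemma}\label{sums}
Let $a\in[m/2,2m]$, $q\ge0$ and $t\ge-1$. With probability at least $1-k^{-50}$,
\[
 \Big|\sum_{j=1}^qL_j\one\{S_j>t+ja\}
 -\frac ma\big(\varphi(t)-\varphi(t+qa)\big)\Big|\le C\eta\Lambda .
\]
\end{lemma}

\begin{proof}
The mean of the sum is $\E[L]\sum_{j\le q}F((t+ja,\infty))$. This is a Riemann
sum of a monotone function, and it is within $\E[L]$ of the stated centering.
The terms are independent and lie in $[0,\ell]$. By \eqref{tails}, their total
variance is at most $C\E[L^2]/a\le Cv$. Apply Bernstein's inequality.
\end{proof}

Let $\U=\sum_{j\ge0}F^{*j}$ be the renewal measure of $F$, and put
$\nu_x=\U-\U(\cdot-x)$. The next lemma is a uniform version of a classical
coupling bound; compare \cite[Chapter VII]{As}.

\begin{lemma}[*]\label{renewal}
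For $x\ge0$, the signed measure $\nu_x$ has total variation at most $C(1+x)$.
\end{lemma}

\subsection{Start times are evenly spaced.}
We recover the start times from the occupancy through a renewal equation, as
Reed \cite{Reed} did for single-server jobs.

\begin{lemma}\label{spacing}
There is $\theta=C\eta\Lambda^2$ such that, outside a rare event,
\[
 |B_i-B_j-(i-j)m|\le\theta\qquad\text{for all }-n\le j\le i\le0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: inversion.} Work in the time-stationary version. Let $G$ be the
random measure with an atom of mass $\E[L]$ at each $H_j$. Put
$\bar F(t)=F((t,\infty))\one\{t\ge0\}$ and $\hat U(t)=\int\bar F(t-y)\,G(dy)$.

All moments of $G((0,1])$ are finite. Indeed, the marks are i.i.d.\ from the
first $j$ with $H_j>0$ onwards. Of the jobs with $H_j\in(0,1]$, all but the last
start in $(0,1]$, so their values $S_j\wedge1$ sum to at most $2k$. By
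\eqref{tails}, all moments of $\hat U(0)$ are finite as well.

Let $p=\Lambda$ and $\alpha=\|\hat U(0)-1\|_p$. Since
$\U*\bar F=\one_{[0,\infty)}$, we have $\nu_x*\bar F=\one_{[0,x)}$. Integrating
this identity shows that $\nu_x$ has total mass $x/s$. Hence
$G((t-x,t])-x/s=\int(\hat U(t-y)-1)\,\nu_x(dy)$. By stationarity, Minkowski's
inequality and Lemma~\ref{renewal},
\begin{equation}\label{inv}
 \big\|G((t-x,t])-x/s\big\|_p\le C(1+x)\alpha .
\end{equation}

\emph{Step 2: a bound on $\alpha$.} Compare the interval $[H_j,H_j+S_j)$ with
the true service interval $[B_j,B_j+S_j)$. This gives
\[
 \hat U(0)-1=-I(0)+\sum_jL_j\one\{H_j\le0<B_j\}
 -\sum_jL_j\one\{H_j\le-S_j<B_j\}-M,
\]
where $M=\sum_j\big(L_j\one\{H_j\le0<H_j+S_j\}-\E[L]\bar F(-H_j)\big)$. We bound
the four terms in turn.

If a job is waiting at time $0$, then $I(0)\le\ell$. Otherwise every job with
$T_j\le0<T_j+S_j$ is in service. The total of $L_j$ over these jobs is compound
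Poisson with nonnegative jumps, mean $1-\delta$ and variance
$\lambda\E[L^2S]\le Cv$. Its lower tail is sub-Gaussian with that variance, so
$\|I(0)\|_p\le\ell+\delta+C\sqrt{pv}$.

The intervals $[H_j,B_j)$ are disjoint, so the second term is at most $\ell$.

Given $\F_{j-1}$ and $L_j$, the event $\{H_j\le-S_j<B_j\}$ has probability at
most $KF_0((-B_j,-H_j])$. By disjointness, these bounds sum to at most $K$. The
usual exponential supermartingale shows that the number $\xi$ of such events
has $\E[e^\xi]\le e^{(e-1)K}$. So the third term has norm at most $Cp\ell$.

Finally, $M$ is a sum of $(\F_j)$-martingale differences bounded by $\ell$. The
sum of their conditional variances satisfies
$\langle M\rangle\le Cv\int_{y\le0}e^{y/K}G(dy)$. The martingale Rosenthal
inequality \cite{Hit} gives $\|M\|_p\le Cp(\|\langle M\rangle^{1/2}\|_p+\ell)$
for $p\ge2$. By \eqref{inv}, this is at most $Cp(\sqrt{v(1+\alpha)}+\ell)$.

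Together with \eqref{heavy}, these bounds give
$\alpha\le Cp\eta+Cp\sqrt v\,\alpha$. Since $\alpha$ is finite and $p\sqrt v$
is small, $\alpha\le C\eta\Lambda$.

\emph{Step 3: from times to jobs.} Apply Markov's inequality and \eqref{inv} to
the $O(k^3)$ intervals with endpoints in $k^{-1}\mathbb Z\cap[-3R-1,3]$.
Approximate other intervals from inside and outside. Outside an event
$\mathcal B$ of probability at most $k^{-80}$, every interval
$V\subset[-3R,2]$ satisfies $|G(V)-|V|/s|\le C\eta\Lambda^2$.

Off $\mathcal B$, let $H_i\in(0,1]$. Then $H_{i-n},\dots,H_{i+1}$ lie in
$[-3R,2]$, because $G((-3R,0])>n\E[L]$ and $G((1,2])>0$. For indices $j<j'$ in
this range,
\[
 G((H_j,H_{j'}))\le(j'-j)\E[L]\le G([H_j,H_{j'}]),
\]
so $H_{j'}-H_j=(j'-j)m+O(\eta\Lambda^2)$. As $H_j\le B_j\le H_{j+1}$ and
$m\le C\ell$, the asserted spacing holds for the jobs $i-n,\dots,i$. By the
Palm formula for the points $H_i$, the job-stationary probability of failure is
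at most
\[
 \frac{\E[G((0,1]);\mathcal B]}{\lambda\E[L]}\le C\,\PP(\mathcal B)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{goodprop}.}
We may take $\theta\ge m$.

\emph{Property (i).} Discard the rare events on which the spacing fails or one
of $D_{-n},D_{-1},D_0$ exceeds $R-1$. Let $z=B_{-1}$. All jobs before $-n$ have
left by time $B_{-n}+R\le z$. Put
$\Phi(t)=\sum_{j=1}^nL_{-j}\one\{S_{-j}>t+jm\}$. Then for $t\ge0$,
\[
 \Phi(t+2\theta)\le r_{-1}(z+t)\le\Phi(t-2\theta).
\]
Apply Lemma~\ref{sums} at the points of $k^{-1}\mathbb Z\cap[-1,R+1]$, and use
that $\Phi$ is monotone and $\varphi$ is Lipschitz. Outside a rare event,
$r_{-1}(z+t)=\varphi(t)+O(\theta)$ on $[0,R]$. Beyond $R$, both functions are at
most $1/k$. The profile $r_0$ equals $1$ on $[z,B_0)$, an interval of length at
most $2\theta$. From $B_0$ on it is within $\ell$ of $r_{-1}$, and it vanishes
from $z+R$ on. This gives (i) for large $C_1$.

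\emph{Property (ii).} We show that servers are released in every short interval
near $B_0$. Let $y=B_{-n}+nm$, which is $\F_{-n}$-measurable. Let
$d=C_3v\Lambda$. A \emph{cell} is an interval $(y+qd,y+(q+1)d]$, with
$q\in\mathbb Z$, contained in $[y-2\theta,y+2\theta]$. There are at most $k$
cells. Fix a cell $V$, and for $1\le j<n$ put
\[
 \chi_j=\one\{L_{-j}\le2v,\ V-B_{-j}\subset J(L_{-j})\}.
\]
Define
\[
 \Sigma=\sum_j\chi_jL_{-j},\qquad
 \Sigma'=\sum_j\chi_jL_{-j}\one\{B_{-j}+S_{-j}\in V\}.
\]

On the spacing event, $V-B_{-j}\subset[jm-3\theta,jm+3\theta]$. So $\Sigma$ is
at least the sum of $L_{-j}$ over those $j$ for which $L_{-j}\le2v$ and $jm$
lies in the middle third of $J(L_{-j})$. That sum has independent terms and
variance $O(v)$. Its mean is at least $c\,\E[L;L\le2v]/m$, which is bounded
below because $\E[L;L>2v]\le\E[L]/2$. By Bernstein's inequality, outside a rare
event we have $\Sigma\ge c_1$ for all cells, with a constant $c_1>0$.

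The variable $\chi_j$ is determined by $\F_{-j-1}$ and $L_{-j}$. Given these, a
job with $\chi_j=1$ ends in $V$ with probability at least $d/K$. Since
$1-e^{-x}\ge x/2$ on $[0,1]$, successive conditioning gives
\[
 \E\exp\Big\{\frac1{2v}\Big(\frac{d}{2K}\Sigma-\Sigma'\Big)\Big\}\le1 .
\]
Therefore $\PP(\Sigma\ge c_1,\ \Sigma'\le c_1d/(4K))\le e^{-c_1d/(8Kv)}$. This is
at most $k^{-50}$ for large $C_3$.

So, outside a rare event, a fraction at least $cd$ of the servers is released in
every cell, and $[H_0,B_0]\subset[y-2\theta,y+2\theta]$. No job starts during
$(H_0,B_0)$, and job $0$ does not fit during that time. If this interval
contains $q$ cells, it follows that $qcd\le L_0$. Hence
$B_0-H_0\le(q+2)d\le C_2(L_0+v\Lambda)$. \qed

\medskip
By Lemma~\ref{basic}(a), each fixed $L^p$ norm of $D_i$ is $O(\Lambda)$. We use
this, with the Cauchy--Schwarz inequality, to discard rare events. Errors of
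order $k^{-10}$ are harmless, because $v$, $\ell$ and $\varepsilon$ are at least
$1/k$.

\begin{corollary}\label{wastecor}
We have $\omega\le Cv\Lambda$, and hence $\delta\le(1-\rho)+Cv\Lambda$.
\end{corollary}

\begin{proof}
By \eqref{area}, $w_0\le C_2L_0(L_0+v\Lambda)$ if job $0$ is good, and
$w_0\le D_{-1}$ always. So $\lambda\E[w_0]\le Cv\Lambda$. Also
$\omega\le\delta=\E[I(0)]\le\lambda\E[w_0]+\PP(\text{no job is waiting})$. Let
$\lambda\uparrow\lambda_*$ and use Lemma~\ref{basic}(d).
\end{proof}

\section{Decorrelation of waste and backlog.}\label{WasteSec}
Put $\zeta=\eta\Lambda^3=\varepsilon/\Lambda$. A profile regular at $z$ has area
$z+z_0+O(\zeta)$. Define the \emph{backlog} seen by job $i$ as
\[
 X_i=A(r_i^-)-T_i-z_0 .
\]
Then $|X_i-W_i|\le C\zeta$ if job $i$ is good. By \eqref{sandwich},
$|X_i-W_i|\le D_{i-1}+z_0$ always. Hence $X_i$ has all moments, and
\begin{equation}\label{XW}
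 \E|X_i-W_i|\le C\zeta .
\end{equation}
The main result of this section is the following.

\begin{proposition}\label{decor}
If $\psi$ is $1$-Lipschitz and $\psi(0)=0$, then
\[
 \lambda\big|\E[\psi(X_1)(w_1-\bar w)]\big|\le
 C\big(v\sqrt\varepsilon+(1-\rho)\varepsilon\big).
\]
\end{proposition}

\subsection{Regular profiles have almost the same future waste.}

\begin{lemma}\label{rigid}
There is a number $g_0$ with $|g_0|\le R$ such that the shift-invariant function
$g=h-A-g_0$ satisfies $|g(r)|\le C\zeta$ for every regular profile $r$.
\end{lemma}

\begin{proof}
Let $r$ be regular at $0$. Put $r^{(i)}=\Theta_i\cdots\Theta_1r$, and let
$0=b_0\le b_1\le\cdots$ be the start times in this saturated system. For
$t\ge b_{i-1}$,
\[
 r^{(i-1)}(t)=r(t)+\sum_{1\le j<i}L_j\one\{b_j+S_j>t\}.
\]
We trap the $b_i$ between two deterministic schedules. Let $\gamma=C_4\kappa$.
For every $x\ge0$,
\begin{equation}\label{margin}
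 \varphi(x)-\varphi(x+\gamma)+\frac\gamma2\big(1-\varphi(x)\big)\ge c\gamma .
\end{equation}
Indeed, $-\varphi'\ge c$ near $0$ by \eqref{tails}. So the first difference
suffices for small $x$, and the last term suffices for all other $x$. Choose
$C_4$ so that the right side of \eqref{margin} is at least $4\kappa$.

By Lemma~\ref{sums}, there is a rare event, not depending on $r$, outside which
\[
 \Big|\sum_{1\le j<i}L_j\one\{S_j>(i-j)a\}-\frac ma\big(1-\varphi(ia)\big)\Big|
 \le\kappa\qquad\text{for }1\le i\le n,\ a=(1\pm\gamma)m .
\]
Work outside that event.

Take $a=(1+\gamma)m$, and suppose that $b_j\le ja+\gamma$ for all $j<i$. At
$t=ia+\gamma$, \eqref{margin} gives
\[
 r^{(i-1)}(t)\le\varphi(ia+\gamma)+\Big(1-\frac\gamma2\Big)\big(1-\varphi(ia)\big)
 +2\kappa\le1-2\kappa\le1-L_i .
\]
So $b_i\le ia+\gamma$.

Now take $a=(1-\gamma)m$, and suppose that $b_j\ge ja-\gamma$ for all $j<i$. If
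$t=ia-\gamma$ were at least $b_{i-1}$, then \eqref{margin} would give
\[
 r^{(i-1)}(t)\ge\varphi(t)+(1+\gamma)\big(1-\varphi(t+\gamma)\big)-2\kappa>1,
\]
which is impossible. So $b_i\ge ia-\gamma$.

By induction, $|b_i-im|\le4\gamma R$ for all $i\le n$. In particular $b_n\ge R$.

Let $r'$ be another profile regular at $0$, with start times $b_i'$ under the
same jobs. Put $d=8\gamma R=O(\zeta)$. Then $b_i\le b_i'+d$ for all $i\le n$.
For $t\ge b_n'+d$ we have $t\ge b_n\ge R$, so $r(t)=0$ and
\[
 r^{(n)}(t)=\sum_{j=1}^nL_j\one\{b_j+S_j>t\}\le r'^{(n)}(t-d).
\]
For smaller $t$ the right side equals $1$. Hence
$h(r^{(n)})\le h(r'^{(n)})+d$. On the rare event the same inequality holds with
$R$ in place of $d$, by monotonicity and because $r\le r'(\cdot-R)$.
Lemma~\ref{hlemma} now gives
\[
 h(r)-h(r')=\E\big[h(r^{(n)})-h(r'^{(n)})\big]\le C\zeta .
\]
The roles of $r$ and $r'$ can be exchanged, and their areas differ by
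$O(\zeta)$. Take $g_0=h(r')-A(r')$ for one fixed $r'$. Both terms lie in
$[0,R]$.
\end{proof}

\subsection{Proof of Proposition~\ref{decor}.}
By Lemma~\ref{hlemma} and \eqref{area},
\begin{equation}\label{mart}
 \E\big[w_i-\bar w+g(r_i)-g(r_i^-)\,\big|\,\F_{i-1}\big]=0 .
\end{equation}
Let $y_i=A(r_i^-)-A(r_{i-1})\in[0,T_i-T_{i-1}]$, which is $\F_{i-1}$-measurable.
If $y_i=0$, then $r_i^-=r_{i-1}$ and step $i$ is a step of the saturated system.
If $y_i>0$, then $B_{i-1}<T_i\le B_i$. We have
\begin{equation}\label{incr}
 X_{i+1}-X_i=L_iS_i-(T_{i+1}-T_i)+w_i+y_{i+1},
\end{equation}
and taking means gives $\E[w_i+y_{i+1}]=\delta/\lambda$.

We average over a window of $q=\lceil\lambda T\rceil$ jobs, where
$T=\zeta/(v\Lambda)\in[1,k]$. Write $\psi_i=\psi(X_i)$, and define
\begin{align*}
 \Omega&=\max_{1\le i\le q+1}|X_i-X_1|,\\
 \Gamma&=\sum_{i=1}^q(w_i+\bar w)
   +\max_{1\le i\le q+1}\big(|g(r_i)|+|g(r_i^-)|+|X_i|\one\{y_i>0\}\big),\\
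 \Xi&=\sum_{i=1}^q(w_i-\bar w)+g(r_{q+1}^-)-g(r_1^-).
\end{align*}

\emph{Step 1: only increments of the backlog matter.} By stationarity,
$\E[\psi_1g(r_1^-)]=\E[\psi_{q+1}g(r_{q+1}^-)]$, and so
\begin{equation}\label{decomp}
 q\,\E[\psi_1(w_1-\bar w)]=\E\sum_{i=1}^q(\psi_i-\psi_1)(w_i-\bar w)
 +\E[(\psi_{q+1}-\psi_1)g(r_{q+1}^-)]+\E[\psi_1\Xi].
\end{equation}
Each of the first two terms is at most $\E[\Omega\Gamma]$ in absolute value.

For the third, let $\tau$ be the first $i\in\{2,\dots,q\}$ with $y_i>0$, or
$q+1$ if there is none. The event $\{i<\tau\}$ belongs to $\F_{i-1}$. Sum
\eqref{mart} over $i<\tau$ and telescope. This shows that
\[
 \Xi'=\sum_{1\le i<\tau}(w_i-\bar w)+g(r_{\tau-1})-g(r_1^-)
 \qquad\text{satisfies}\qquad\E[\psi_1\Xi']=0 .
\]
We have $\Xi=\Xi'$ unless $y_i>0$ for some $2\le i\le q+1$. In that case
$|\Xi-\Xi'|\le2\Gamma$ and $|\psi_1|\le|X_1|\le\Omega+\Gamma$. So
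\eqref{decomp} gives
\begin{equation}\label{window}
 q\,\big|\E[\psi_1(w_1-\bar w)]\big|\le4\E[\Omega\Gamma]+2\E[\Gamma^2].
\end{equation}
The size of the backlog does not appear on the right. This is why the final
bound is uniform as $\rho\uparrow1$.

\emph{Step 2: bounds on $\Gamma$ and $\Omega$.} By Corollary~\ref{wastecor},
$q\bar w\le2T\omega\le C\zeta$. The sum $\sum_{i=1}^qL_i(L_i+v\Lambda)$ has mean
at most $CTv\Lambda=C\zeta$, and its terms are independent and lie in
$[0,\ell]$. By Bernstein's inequality it is at most $C\zeta$ outside a rare
event. Since $q\le Ck^2$, Proposition~\ref{goodprop} and Lemma~\ref{rigid} show
that $\Gamma\le C\zeta$ outside an event of probability $O(k^{-38})$.

By \eqref{sandwich}, each of $w_i$, $|g(r_i)|$, $|g(r_i^-)|$ and
$|X_i|\one\{y_i>0\}$ is always at most $D_{i-1}+D_i+R+z_0$. With \eqref{incr},
this gives $\|\Gamma\|_4+\|\Omega\|_4\le Cq\Lambda\le k^3$. The exceptional
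event therefore contributes $O(k^{-13})$ to \eqref{window}.

The variables $L_iS_i-(T_{i+1}-T_i)$ are i.i.d., with mean $-\delta/\lambda$ and
variance at most $\E[(LS)^2]+\lambda^{-2}\le Cv/\lambda$. By \eqref{incr} and
Doob's inequality, $\E[\Omega]\le C(\sqrt{vT}+\delta T)$.

\emph{Step 3: conclusion.} Since $\lambda/q\le1/T$, \eqref{window} yields
\[
 \lambda\big|\E[\psi_1(w_1-\bar w)]\big|
 \le\frac{C\zeta}T\big(\sqrt{vT}+\delta T+\zeta\big)
 =C\big(v\sqrt\varepsilon+\zeta\delta+v\varepsilon\big).
\]
By Corollary~\ref{wastecor},
\begin{equation}\label{zd}
 \zeta\delta\le(1-\rho)\varepsilon+Cv\varepsilon,
\end{equation}
and the proposition follows. \qed

\section{Proof of Theorem~\ref{main1}.}\label{PKSec}

\subsection{Heavy loads.}
Assume \eqref{heavy}. We use Stein's method for the exponential law, which
Gaunt and Walton \cite{GW} applied to the single-server queue. Given a
$1$-Lipschitz function $u$ on $\mathbb R$, put
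$\psi(x)=\E[u(x+\beta\mathcal E)]-\E[u(\beta\mathcal E)]$. Integration by parts
gives $\beta\psi'(x)=\E[u(x+\beta\mathcal E)]-u(x)$. Hence $\psi(0)=0$,
$|\psi'|\le1$, the derivative $\psi'$ is $(2/\beta)$-Lipschitz, and
\begin{equation}\label{stein}
 \psi(x)-\beta\psi'(x)=u(x)-\E[u(\beta\mathcal E)].
\end{equation}

For $T_i\le t<T_{i+1}$, define $X(t)=A(r_i\vee e_t)-t-z_0$ and $Y(t)=1-r_i(t)$.
Note that $Y(t)\le I(t)$. The process $X(\cdot)$ is stationary. It has slope
$-(1-Y(t))$ between arrivals, and at $T_i$ it jumps from $X_i$ by
$\xi_i=L_iS_i+w_i$. Rate conservation for a primitive of $\psi$ gives
\[
 \lambda\,\E\int_{X_0}^{X_0+\xi_0}\psi(x)\,dx=\E\big[\psi(X(0))(1-Y(0))\big].
\]
Because arrivals are Poisson, $X(0)$ has the law of $X_0$. Also, $(L_0,S_0)$ is
independent of $X_0$. Expand the left side to second order, and use
$\lambda(m+\bar w)=\rho$ and $\lambda\E[(LS)^2]/2=(1-\rho)\beta$. We obtain
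\begin{align*}
 (1-\rho)\big|\E[\psi(X_0)-\beta\psi'(X_0)]\big|
 &\le\lambda\big|\E[\psi(X_0)(w_0-\bar w)]\big|+\E\big[|X(0)|Y(0)\big]\\
 &\quad+\lambda\E[w_0\xi_0]+\frac{\lambda\E[\xi_0^3]}{3\beta}.
\end{align*}

The first term is bounded by Proposition~\ref{decor}.

The second term equals $\lambda\E\int_{T_{-1}}^{T_0}|X(t)|Y(t)\,dt$. Where the
integrand is positive we have $B_{-1}\le t<B_0$, and $r_{-1}\vee e_t$ lies
between $r_{-1}$ and $r_0$. At such times $|X(t)|\le C\zeta$ if job $0$ is good,
and $|X(t)|\le D_{-1}+z_0$ always. So this term is at most
$C\zeta\delta+O(k^{-10})$, and \eqref{zd} applies.

If job $0$ is good, then $w_0\le C\varepsilon L_0$. So the third term is at most
$Cv\varepsilon$, and the fourth is at most $C\ell v/\beta\le C\ell(1-\rho)$.

Divide by $1-\rho$, and use \eqref{stein} and $v/(1-\rho)\le C\beta$. This gives
$d_W(X_0,\beta\mathcal E)\le C(\sqrt\varepsilon\,\beta+\varepsilon)$. By
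\eqref{XW}, the same bound holds for $W$.

\subsection{Lighter loads.}\label{LightSec}
Suppose that $\delta>2\eta$. Let $\lambda'=(1-2\eta)/m>\lambda$, and mark the
quantities at this arrival rate with primes. Then
$1-\rho'\ge2\eta-\omega\ge\eta$, so $\lambda'$ satisfies \eqref{heavy} and
$\beta\le\beta'\le Cv/\eta\le C\varepsilon$. By Lemma~\ref{basic}(c) and the case
already proved, $\E[W]\le\E[W']\le C\varepsilon$. Therefore
$d_W(W,\beta\mathcal E)\le\E[W]+\beta\le C\varepsilon$. \qed

\section{Proof of Theorem~\ref{main2}.}\label{ThrSec}
For each $k$, use Lemma~\ref{basic}(d) to choose $\lambda$ satisfying
\eqref{heavy} such that $1-\rho$ and the probability that no job is waiting are
both at most $k^{-2}$. In the time-stationary queue we then have
$\omega=\E[I(0)]+O(k^{-2})$. Times with no waiting job contribute $O(k^{-2})$ to
this mean. At all other times $I\le\ell$, so further events of probability
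$o(1)$ contribute $o(\ell)$.

\subsection{Reduction to a renewal undershoot.}
Fix an integer $M\ge3$. For jobs with $H_j\le0$, let $x_j=1-r_{j-1}(0)$. This is
the fraction of servers not used at time $0$ by the predecessors of job $j$. It
decreases from $1$ in steps of size at most $\ell$. Let $\tau$ be the first $j$
with $H_j\le0$ and $x_j\le M\ell$. It exists whenever a job is waiting at time
$0$, and for large $k$ we have $(M-1)\ell<x_\tau\le M\ell$. The event
$\{\tau=j\}$ belongs to $\F_{j-1}$. So, given that $\tau$ exists, the marks from
$\tau$ onwards are i.i.d.\ and independent of $x_\tau$.

Consider the partial sums $0,L_\tau,L_\tau+L_{\tau+1},\dots$. Let $V(x)$ be $x$
minus the largest of them that is at most $x$. Let $Q$ be the total of $L_j$
over the jobs $j\ge\tau$ that have left by time $0$. If a job is waiting at time
$0$, then
\[
 I(0)=V(x_\tau+Q).
\]

We claim that $Q/\ell\to0$ in probability. Let $i$ be the last job with
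$H_i\le-\sqrt\varepsilon$. By Palm inversion, the probability that it is not
good is $\lambda\E[H_1-H_0;\ \text{job $0$ is not good}]$. This is $o(1)$,
because $H_1-H_0\le T_1-T_0+D_{-1}$. If job $i$ is good, then
\[
 r_i(0)\le\varphi(\sqrt\varepsilon)+\kappa\le1-c\sqrt\varepsilon<1-M\ell
\]
for large $k$. So $\tau>i$, and every job counted in $Q$ has
$S_j\le\sqrt\varepsilon$.

Now take jobs from $\tau$ onwards until their total need first exceeds
$(M+1)\ell$. Let $Q'$ be the total need of those among them with
$S_j\le\sqrt\varepsilon$. By Wald's identity,
\[
 \E[Q']\le(M+2)\ell\,KF_0((0,\sqrt\varepsilon\,])=o(\ell).
\]
If job $i$ is good and $Q'\le\ell$, these jobs cannot all have started by time
$0$, and so $Q\le Q'$. This proves the claim.

\subsection{Case (a).}
Here $\Nm$ is fixed and $kQ$ is an integer, so $\PP(Q=0)\to1$. The level
$kx_\tau$ is an integer larger than $M-1$. By the discrete renewal theorem, as
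$kx\to\infty$ through the integers,
\[
 k\E[V(x)]\longrightarrow\sum_{j\ge0}\frac{j\,\PP(N>j)}{\E[N]}
 =\frac{\E[N(N-1)]}{2\E[N]} .
\]
Let $k\to\infty$ and then $M\to\infty$.

\subsection{Case (b).}
For $a\in[0,1)$, let $V_a(x)=V(x)$ if no partial sum lies in $(x,x+a\ell]$, and
let $V_a(x)=0$ otherwise. If $Q\le a\ell$, then
\begin{equation}\label{squeeze}
 V_a(x_\tau)\le V(x_\tau+Q)\le V_0(x_\tau)+a\ell .
\end{equation}
Let $\U_k$ be $\E[L]/\ell$ times the renewal measure of $L/\ell$. Summing over
the last partial sum below the level gives
\[
 \frac{\E[V_a(\ell x)]}\ell=\int f_a(x-y)\,\U_k(dy),\qquad
 f_a(y)=\int\frac yz\,\one\{0\le y<z-a\}\,\pi_k(dz).
\]
The function $f_a$ is supported on $[0,1]$, takes values in $[0,1]$, and has
total variation at most $2$. Since $\int z\,\pi_k(dz)=v/\ell$, its integral lies
between $v/(2\ell)-a$ and $v/(2\ell)$.

The Laplace transform of $\U_k$ at $t>0$ is
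$1/\int z^{-1}(1-e^{-tz})\,\pi_k(dz)$, and it converges as $k\to\infty$. So
$\U_k$ converges vaguely to the potential measure $\U_\infty$ of the
subordinator with drift $\pi(\{0\})$ and L\'evy measure $\pi(dz)/z$ on $(0,1]$.
Sample this subordinator at the points of a unit-rate Poisson process. The
resulting random walk has non-arithmetic steps of mean $1$, and its renewal
measure is $\U_\infty$ plus a unit atom at $0$. By Blackwell's theorem, the
$\U_\infty$-measure of an open or closed interval of length $d$ tends to $d$ as
the interval moves to infinity. With vague convergence, this gives, for every
$d>0$,
\[
 \lim_{M\to\infty}\ \limsup_{k\to\infty}\ \sup_{M-3\le y\le M}
 \big|\U_k((y,y+d])-d\big|=0 .
\]
Approximate $f_a$ from above and below by step functions of mesh $d$. Their
integrals differ by $O(d)$, uniformly in $k$. Letting $d\downarrow0$, we get
\[
 \lim_{M\to\infty}\ \limsup_{k\to\infty}\ \sup_{M-1\le x\le M}
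 \Big|\frac{\E[V_a(\ell x)]}\ell-\int f_a\Big|=0 .
\]
By \eqref{squeeze}, $\limsup_k|\omega-v/2|/\ell\le a$ for every $a>0$. Hence
$k\omega=\E[N^2]/(2\E[N])+o(\Nm)$. Finally $\Nm\to\infty$, since otherwise $\pi$
would be concentrated on a lattice. So $\E[N^2]$ may be replaced by
$\E[N(N-1)]$. \qed

\section{Conclusion.}\label{ConcSec}
In a large FCFS multiserver-job queue with needs $o(k/\log^8k)$, head-of-line
blocking affects the heavy-traffic delay only by lowering the capacity. This
holds uniformly up to the stability threshold, for any law of the needs. Under
aperiodicity, the lost capacity is given to leading order by the first two
moments of the need.

Several questions remain. We used light tails to work on a window of logarithmic
length, and a density component to smooth the start times. We do not know
whether a finite second moment of the duration suffices. We have not treated
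renewal arrivals, and it would be useful to remove the logarithms. When jobs
request several resources, the imbalance between resources is a further source
of waste, and it is not clear that the same formula holds.

\section{Appendix.}\label{AppSec}

\subsection{Proof of Lemma~\ref{basic}.}
(a) For $j\le i$, the jobs $j+1,\dots,i$ start in $[B_j,B_i]$, and at most $k$
jobs run at once. Hence $\sum_{j<j'\le i}(S_{j'}\wedge1)\le k(B_i-B_j+1)$, and
\[
 D_i\le1+\sup_{j\le i}\Big(S_j-\frac1k\sum_{j<j'\le i}(S_{j'}\wedge1)\Big).
\]
Bound the exponential of the supremum by the sum of the exponentials. This gives
$\E[e^{D_i/K}]\le C\sum_{q\ge0}(1-c/k)^q\le Ck$.

(b) By monotonicity, holding jobs back until their predecessors have finished
can only delay them. So $\E[Z_q^{\rm sat}]$ is subadditive in $q$, and the limit
exists. In the saturated system, a fraction less than $\ell$ of the servers is
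idle before time $B_q$. Thus
\[
 (1-\ell)B_q\le\sum_{i=1}^qL_iS_i\le B_q+D_q=Z_q^{\rm sat}.
\]
Take means, divide by $q$, and use (a).

(c) By monotonicity, the profile seen by a given job increases as the empty
starting point recedes into the past. We bound it by the batching argument of
\cite{BF04}. Choose $q$ with $\E[Z_q^{\rm sat}]<q/\lambda$, and group the jobs
into batches of $q$. Hold each batch until all of it has arrived and the
previous batch has finished. This delays every job. The batches form a stable
$GI/GI/1$ queue whose service times have all moments, so its stationary waiting
time has all moments \cite[Chapter X]{As}. Hence the increasing limit is finite,
and $W$ has all moments. If we fix $T_0=0$ and increase $\lambda$ by rescaling
the arrival times, every earlier job arrives later, so $B_0$ increases.

(d) Start empty, and delete from the schedule of the first $q$ jobs all periods
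in which the system is empty. What remains is an FCFS schedule with nonnegative
arrival times, so its length is at least $Z_q^{\rm sat}$. The stationary system
is nonempty whenever the system started empty is. Letting $q\to\infty$ shows
that the stationary system is empty with probability at most $1-\rho$.

The mean number of jobs in service with residual time larger than $x$ is
$\lambda\E[(S-x)^+]$. Suppose that at time $0$ there is no such job and no
waiting job, and that nobody arrives in $(0,x]$. Then the system is empty at
time $x$. Therefore
\[
 \PP(\text{no job is waiting})\le e^{\lambda_*x}(1-\rho)+\lambda_*\E[(S-x)^+].
\]
Let $\rho\uparrow1$ and then $x\to\infty$. \qed

\subsection{Proof of Lemma~\ref{renewal}.}
Divide $[0,C]$ into intervals of length $1/(2K)$. Each $J(l)$ contains one of
them, up to endpoints. By the pigeonhole principle, $F(dt)\ge c\,dt$ on one of
these intervals. So for any $0\le y\le1/(4K)$, two variables of law $F$ can be
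coupled so that the first exceeds the second by exactly $y$ with probability at
least $c$.

We couple two renewal sequences with step law $F$, started at $0$ and at $x$, in
rounds. Suppose that a round begins with a gap $x'$ between their latest points.
First advance the lagging sequence until it reaches or passes the other. By
Lorden's inequality \cite{Lor}, the new gap $y$ has mean at most
$C'=s^{-1}\int t^2F(dt)\le C$. By Wald's identity, this takes at most $C(1+x')$
steps on average. With probability at least $1/2$ we have $y\le2C'$. In that
case, advance both sequences by $q=\lceil8KC'\rceil$ steps. Couple each pair of
steps as above, so that with probability at least $c$ it reduces the gap by
$y/q$. If the gap closes, use identical steps from then on. Otherwise begin a
new round.

Whatever happened before it, a round closes the gap with probability at least
$c^q/2$, and it leaves a gap of mean at most $C$. So the expected number of
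points generated before the sequences merge is at most $C(1+x)$. This
expectation bounds the total variation of $\nu_x$. \qed

\end{document}
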